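\documentclass{article}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\Oish}{\widetilde{O}}
\DeclareMathOperator{\dist}{dist}

\title{Simpler Distance Preservers and Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main upper bounds of Bodwin and Vassilevska Williams on subgraphs that retain shortest path distances.
The first says that $O(n^{2/3}p^{2/3}+np^{1/3})$ edges suffice to preserve $p$ given distances in an $n$-node undirected unweighted graph.
Our proof is a direct count of the edges in a minimal preserver.
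It uses no branching events, no Cauchy--Schwarz inequality, and no iterative construction.

The second is a size/error tradeoff for additive spanners, which includes $+O(n^{3/7+\eps})$ error on $O_\eps(n)$ edges.
We recover the whole tradeoff without path-buying over clusters.
In the linear-size case, it is enough to recurse inside clusters and to preserve exactly the distances within some small node sets.
\end{abstract}

\section{Introduction}

Why can most edges of a dense graph be deleted with so little effect on its distances?
Bodwin and Vassilevska Williams \cite{BV21} proved two basic upper bounds of this kind, one for keeping a few distances exactly and one for keeping all distances approximately.
This paper reproves both at full strength by simpler arguments.
Throughout, graphs are undirected and unweighted.

\subsection{Distance Preservers}

\begin{definition}[Distance Preservers \cite{CE06}]
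Let $P$ be a set of node pairs in a graph $G$, called \emph{demand pairs}.
A \emph{distance preserver} of $G,P$ is a subgraph in which each demand pair is at the same distance as in $G$.
\end{definition}

The first general bounds are due to Coppersmith and Elkin.
We will use one of them in our spanner construction.

\begin{theorem}[\cite{CE06}]\label{thm:ce}
For any $p$ demand pairs in an $n$-node graph, some distance preserver has $O(n+n^{1/2}p)$ edges.
\end{theorem}

Our first goal is the following theorem, which was published together with a conjectured improvement.

\begin{theorem}[\cite{BV21}]\label{thm:dp}
For any $p$ demand pairs in an $n$-node graph, some distance preserver has $O(n^{2/3}p^{2/3}+np^{1/3})$ edges.
\end{theorem}

\begin{conjecture}[\cite{BV21}]\label{cjt}
The bound in Theorem \ref{thm:dp} can be replaced by $O(n^{2/3}p^{2/3}+n)$.
\end{conjecture}

The original proof counts \emph{branching events} among paths with nearby sources and converts this count to an edge bound by Cauchy--Schwarz.
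It then builds a preserver in rounds, each of which finds a subgraph of high minimum degree and reroutes a batch of demand pairs.
Hoppenworth, Xu, and Xu \cite{HXX24} carried this framework to directed graphs.
Chen, Chen, Tan, and Yang \cite{CCTY26} built on it to get $O(n^{8/9}p^{4/9})$ edges for $n^{1/2}\le p\le n$.
Green-Maimon and Parter \cite{GP26} recently proved the bound $O(n+(np\log n)^{2/3})$ by a different and longer argument.
This nearly settles Conjecture \ref{cjt}, although the logarithm keeps it from implying Theorem \ref{thm:dp} when $p\ge n$.

Our proof keeps two ideas of \cite{BV21}.
Each edge is assigned to a demand pair that needs it, and a shortest path moves away from any node near its source at all but a few steps (see also \cite{GP26} for this formulation).
We also set aside the demand pairs that account for few edges, as in \cite{CCTY26}.
The new step is to look at the edges that move away from \emph{all} the nearby sources at once.
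The paths through these sources need at most one such edge per node.
This fact replaces the analysis of branching events, and a single application of it bounds the entire preserver.

\subsection{Additive Spanners}

\begin{definition}[Additive Spanners]
The \emph{error} of a subgraph $H\subseteq G$ on nodes $s,t$ connected in $G$ is $\dist_H(s,t)-\dist_G(s,t)$.
If the error never exceeds $\beta$, then $H$ is a \emph{$+\beta$ spanner}.
\end{definition}

Error $+6$ is possible with $O(n^{4/3})$ edges \cite{BKMP10}, but polynomially sparser spanners need polynomial error \cite{AB17}.
Our second goal is the following tradeoff for this sparse regime.

\begin{theorem}[\cite{BV21}]\label{thm:span}
Let $\eps>0$ and $1\le\eee\le n^{1/3}$.
Suppose that Conjecture \ref{cjt} holds, or that $\eee=O(1)$, or that $\eee=\Omega(n^{2/13})$.
Then any $n$-node graph has a spanner with $O_\eps(n\eee)$ edges and error $O(n^{3/7+\eps}\eee^{-9/7})$.
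\end{theorem}

For spanners of linear size, Tan and Zhang \cite{TZ23} have since lowered the error to $O(n^{0.403})$ by developing the same framework further.

\paragraph{Technical Overview of Spanner Construction.}
We follow \cite{BV21} in covering the graph by clusters, preserving distances across a thin bottleneck of each small cluster, and charging the error near the two ends of a path to the sizes of the clusters there.
Our clusters come from ball growing in the style of Awerbuch and Peleg \cite{AP90}.
As in \cite{TZ23}, we hit the clusters near each end with a random node set $S$, so that only the distances within $S$ remain to be handled.
The spanners inside the clusters are built recursively, an idea that appears in \cite{TZ23} and in Hoppenworth's emulators \cite{Hop24}.

The most involved step of \cite{BV21} is a path-buying argument over clusters, with weighted placeholder edges and a potential function, and a version of it remains in \cite{TZ23}.
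Our observation is that recursion makes $S$ small enough to delete this step.
When $\eee=1$ we get $|S|\le n^{12/49}<n^{1/4}$, so Theorem \ref{thm:ce} preserves all of $S\times S$ exactly with $O(n)$ edges.
For larger $\eee$ we also use the classical $+2$ subset spanner, whose one-paragraph proof we include.
Theorem \ref{thm:ce} is the only outside result needed for Theorem \ref{thm:span}.

\section{Distance Preservers}

We may assume that $1\le p\le n^2$ and that each demand pair is connected in $G$.
Delete edges from $G$ for as long as this changes no demand pair's distance, and call the result $H$.
In this section, all paths and distances are in $H$.

Fix one shortest path for each demand pair.
By minimality, each edge $e$ lies on \emph{every} shortest path of some demand pair.
Choose one such pair, and say that its fixed path \emph{owns} $e$.

\subsection{Radial Edges}

\begin{lemma}\label{lem:radial}
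Let $S$ be a nonempty set of nodes at pairwise distance at most $2$.
If $q$ of the fixed paths each meet $S$, then together they own at most $n+8|S|q$ edges.
\end{lemma}
\begin{proof}
Say that an edge $yz$ \emph{leads to} $z$ if
$$\dist(w,z)=\dist(w,y)+1\qquad\text{for every } w\in S,$$
and call an edge \emph{radial} if it leads to one of its endpoints.
Let $\pi$ be one of the $q$ paths, and let $u\in\pi\cap S$.

\emph{At most $8|S|$ edges of $\pi$ are not radial.}
Fix $w\in S$, and let a node $x$ move along $\pi$ from $u$ to either end.
The integer $\dist(u,x)-\dist(w,x)$ stays in $[-2,2]$ and never decreases.
It increases at each step that fails to increase $\dist(w,x)$.
So there are at most $4$ such steps for each $w$ and each of the two ends, and all other edges of $\pi$ are radial.

\emph{If $\pi$ owns an edge $yz$ leading to $z$, then no other edge leads to $z$.}
Since $y$ is closer to $u$ than $z$ is, the subpath of $\pi$ from $u$ to $z$ ends with $yz$.
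If another edge $y'z$ led to $z$, we could replace this subpath by a shortest $u\leadsto y'$ path followed by $y'z$.
The result has the same length as $\pi$ and avoids $yz$, contradicting ownership.

Hence the $q$ paths own at most $8|S|q$ non-radial edges and at most $n$ radial edges.
\end{proof}

\subsection{Counting the Edges}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
Set
$$d:=\left\lceil 2p^{1/3}+2p^{2/3}n^{-1/3}\right\rceil,\qquad \ell:=\lceil nd/p\rceil,\qquad k:=\min\{d,\ell\}.$$
Then $d^2\ell\ge nd^3/p\ge 8n$ and $d\ell^2\ge n^2d^3/p^2\ge 8n$, so $kd\ell\ge 8n$.
If a path owns at least $9\ell$ edges, call the path and the edges it owns \emph{heavy}.
A \emph{hub} is a node incident to at least $d$ heavy edges.

We claim that every node has fewer than $k$ neighbors that are hubs.
Otherwise, let $S$ be a set of $k$ hubs with a common neighbor, and let $q$ be the number of heavy paths meeting $S$.
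Lemma \ref{lem:radial} gives $9\ell q\le n+8\ell q$, so $q\le n/\ell$.
Now count the incidences between nodes of $S$ and heavy edges.
There are at least $kd$ of them.
A shortest path contains at most $3$ nodes of $S$, since these are pairwise within distance $2$, so each heavy path accounts for at most $6$ incidences.
Thus $kd\le 6q\le 6n/\ell$, contradicting $kd\ell\ge 8n$.

By the claim, at most $nk\le nd$ edges join two hubs.
At most $nd$ heavy edges have an endpoint that is not a hub, and at most $9\ell p$ edges are not heavy.
Since $p\le n^2$, we conclude that
\[
|E(H)|\le 2nd+9\ell p\le 11nd+9p=O\left(n^{2/3}p^{2/3}+np^{1/3}\right).\qedhere
\]
\end{proof}

\section{Additive Spanners}

We prove Theorem \ref{thm:span} under Conjecture \ref{cjt} first, and we treat its other two cases in Section \ref{sec:uncond}.
For $\eee\ge1$, define
$$f(N):=\max\left\{1,\ (N/\eee^3)^{3/7}\right\}.$$
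Note that $f(N)$ is nondecreasing and $f(N)/N$ is decreasing.
Call $\delta\in(0,1]$ \emph{achievable} if, for all $n$, every $n$-node graph has a spanner with $O(n\eee)$ edges and error $\Oish(n^\delta f(n))$.
Here $\Oish$ hides a constant power of $\log n$.
Hidden constants may depend on $\delta$, but never on $n$ or $\eee$.

\begin{lemma}[Bootstrapping]\label{lem:boot}
Under Conjecture \ref{cjt}, if $\delta$ is achievable then so is $4\delta/5$.
\end{lemma}

This lemma implies the theorem.
A spanning forest shows that $\delta=1$ is achievable, so some $\delta\le\eps/2$ is achievable too.
Once $n$ exceeds a constant depending on $\eps$, the error is at most $n^\eps f(n)$, which equals $n^{3/7+\eps}\eee^{-9/7}$ for $\eee\le n^{1/3}$.
Smaller graphs have only $O_\eps(n)$ edges to begin with.

To prove Lemma \ref{lem:boot}, we may take $G=(V,E)$ to be connected, with $n\ge2$ nodes.
Our parameters are
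$$\beta:=f(n),\qquad r:=\lceil\beta\rceil,\qquad L:=\beta^{4/3}\eee,\qquad \sigma:=\eee^2f(L).$$
They control the error, the cluster radius, the size of a small cluster, and the size of the random sample, respectively.
By the definition of $f$,
\begin{equation}\label{eq:n}
n\le\beta^{7/3}\eee^3=\beta L\eee^2,\qquad\text{with equality if }\beta>1.
\end{equation}

\subsection{Clustering}

Write $B(K,r)$ for the set of nodes within distance $r$ of a node set $K$ in $G$.

\begin{lemma}\label{lem:cluster}
We can partition $V$ into \emph{cores} $K$ whose \emph{clusters} $C=B(K,r)$ have these properties:
\begin{itemize}
\item (Size) The cluster sizes sum to at most $2n$.
\item (Diameter) Each induced subgraph $G[C]$ has diameter $O(r\log n)$.
\item (Bottleneck) Each cluster has a set $T\subseteq C\setminus K$ with $|T|\le|C|/r$, such that any path from $K$ to $V\setminus C$ visits $T$ before it first leaves $C$.
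\end{itemize}
\end{lemma}
\begin{proof}
While the set $W$ of nodes not yet in a core is nonempty, pick $v\in W$ and define $K_0:=\{v\}$ and $K_{j+1}:=W\cap B(K_j,2r)$.
Take the first $j$ with $|B(K_{j+1},r)|\le 2|B(K_j,r)|$, so that $j\le\log_2n$, and make $K:=K_{j+1}$ a core.

The nodes left in $W$ are more than $2r$ away from $K_j$.
So $B(K_j,r)$, which contains at least half of the new cluster $C$, is disjoint from all later clusters.
This gives the size property.
Each node of $K$ is linked to $v$ by at most $j+1$ paths of length at most $2r$ with both ends in $K$.
These paths lie in $C$, as does a shortest path to $K$ from any node of $C$, which gives the diameter property.
Finally, let $T$ be the smallest of the $r$ layers $\{x : \dist_G(x,K)=i\}$, for $1\le i\le r$.
\end{proof}

We call a cluster \emph{small} if $|C|\le L$, and \emph{large} otherwise.

\subsection{Initialization Phase}

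\begin{mdframed}[backgroundcolor=gray!10]
Let $H_0$ be the union, over all clusters $C$, of:
\begin{enumerate}
\item a BFS tree of $G[C]$;
\item a spanner of $G[C]$ with $O(|C|\eee)$ edges and error $\Oish(|C|^\delta f(|C|))$, which exists because $\delta$ is achievable;
\item if $C$ is small, a sparsest distance preserver of $G[C]$ for the demand pairs $T\times T$.
\end{enumerate}
\end{mdframed}

The trees ensure that any two nodes in one cluster are at distance $\Oish(\beta)$ in $H_0$.

\begin{lemma}[Initialization Size]\label{lem:init}
Under Conjecture \ref{cjt}, $H_0$ has $O(n\eee)$ edges.
\end{lemma}
\begin{proof}
A small cluster on $N$ nodes has $|T|\le N/\beta\le N^{1/4}L^{3/4}/\beta=N^{1/4}\eee^{3/4}$.
It therefore has $p\le N^{1/2}\eee^{3/2}$ demand pairs, and its preserver has $O(N^{2/3}p^{2/3}+N)=O(N\eee)$ edges.
So every cluster $C$ contributes $O(|C|\eee)$ edges, and the size property completes the proof.
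\end{proof}

Call an edge of $G$ \emph{missing} if it is not in $H_0$.
For each pair of nodes $s,t$, fix a shortest $s\leadsto t$ path $\pi$ in $G$ with as few missing edges as possible.
Cover its missing edges by subpaths $q_1,\dots,q_h$, in order, as follows.
Let $x_i$ be the first endpoint of the first missing edge not yet covered, and let $C_i$ be the cluster whose core contains $x_i$.
Then $q_i$ starts at $x_i$ and follows $\pi$ toward $t$ for as long as $\pi$ stays in $C_i$.

\begin{lemma}[Overlap]\label{lem:overlap}
Each node of $G$ lies in $C_i$ for only $O(\log n)$ indices $i$.
Also, $C_i$ is small for only $O(\log n)$ indices $i$.
\end{lemma}
\begin{proof}
Since $C_i$ contains all nodes within distance $r$ of $x_i$, each $q_i$ with $i<h$ has length at least $r$.
As $\pi$ is a shortest path, the nodes $x_i$ are thus spaced at least $r$ apart along it, and only $O(\log n)$ of them can be within distance $O(r\log n)$ of a given node.
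The first claim now follows from the diameter property.

For the second claim, it suffices to show that each small $C_i$ contains $s$ or $t$.
Suppose it contains neither.
Walk along $\pi$ from $x_i$ in both directions until reaching the bottleneck $T$ of $C_i$.
This traces a subpath inside $C_i$ with both ends in $T$, and since $x_i\notin T$, it includes the missing edge at $x_i$.
The preserver for $T\times T$ offers a replacement of the same length with no missing edges, contradicting the choice of $\pi$.
\end{proof}

By the error of $q_i$ we mean the error of $H_0$ on its two endpoints.
For an interval $I\subseteq\{1,\dots,h\}$, let $A_I:=\bigcup_{i\in I}C_i$.

\begin{lemma}[Interval Error]\label{lem:interval}
The subpaths $q_i$ with $i\in I$ have total error $\Oish\left(\beta+|A_I|^{1+\delta}f(L)/L\right)$.
\end{lemma}
\begin{proof}
The $O(\log n)$ subpaths with small clusters have error $\Oish(\beta)$ each, by the BFS trees.
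If $C_i$ is large, then $f(|C_i|)\le|C_i|f(L)/L$.
Since $q_i$ lies in $G[C_i]$, the spanner of this cluster bounds its error by $\Oish(|A_I|^\delta\,|C_i|f(L)/L)$.
Now sum over $i$, using $\sum_{i\in I}|C_i|=O(|A_I|\log n)$ from Lemma \ref{lem:overlap}.
\end{proof}

\subsection{Completion Phase}

\begin{mdframed}[backgroundcolor=gray!10]
\begin{enumerate}
\item Choose a set $S$ of at most $\sigma$ nodes that meets every set $A_I$ of size at least $10n\ln n/\sigma$, over all $s,t,I$.
\item Return $H:=H_0\cup J$, where $J$ is a sparsest subgraph of $G$ with error at most $2$ on $S\times S$.
\end{enumerate}
\end{mdframed}

To see that $S$ exists, draw $\lfloor\sigma\rfloor\ge\sigma/2$ nodes uniformly and independently.
There are at most $n^4$ sets to hit, and each is missed with probability at most $n^{-5}$.

\begin{lemma}[Completion Size]\label{lem:comp}
$J$ has $O(n\eee)$ edges.
\end{lemma}
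\begin{proof}
If $L>\eee^3$, then $\beta>1$, and so by \eqref{eq:n},
$$\sigma=\beta^{4/7}\eee^{8/7}\le\beta^{7/12}\eee^{5/4}=n^{1/4}\eee^{1/2}.$$
Theorem \ref{thm:ce} then preserves $S\times S$ exactly with $O(n+n^{1/2}\sigma^2)=O(n\eee)$ edges.

If $L\le\eee^3$, then $\sigma=\eee^2$, and we use the known $+2$ subset spanner \cite{Pet09,CGK13}, in the greedy style of Knudsen \cite{Knu14}.
Start a subgraph $F$ with $\lceil\eee\rceil$ edges at each node, or all of its edges if it has fewer.
While some $u,v\in S$ have error above $2$ in $F$, add a shortest $u\leadsto v$ path of $G$.
Suppose this path brings $m$ new edges.
Their endpoints already have degree at least $\eee$ in $F$, and no node has more than $3$ neighbors on a shortest path.
So at least $m\eee/3$ nodes $w$ are already adjacent in $F$ to some node $x$ of the path.
After the addition, each such $w$ satisfies
$$\dist_F(u,w)\le\dist_G(u,x)+1\qquad\text{and}\qquad\dist_F(v,w)\le\dist_G(v,x)+1.$$
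These did not both hold before, since $u,v$ had error above $2$.
Hence the error on $(u,w)$ or on $(v,w)$ has strictly dropped, to a value of at most $2$.
This happens at most $3$ times to each pair in $S\times V$, so the paths bring at most $9|S|n/\eee\le9n\eee$ new edges in all.
\end{proof}

\begin{lemma}[Spanner Error]\label{lem:error}
$H$ has error $\Oish(n^{4\delta/5}\beta)$ on every pair $s,t$.
\end{lemma}
\begin{proof}
First consider an interval $I$ for which $A_I$ misses $S$, so that $|A_I|=\Oish(n/\sigma)$.
By \eqref{eq:n},
$$\frac n\sigma\cdot\frac{f(L)}L=\frac n{L\eee^2}\le\beta
\qquad\text{and}\qquad
\sigma\ge\beta^{4/7}\eee^{8/7}\ge\left(\beta^{7/3}\eee^3\right)^{1/5}\ge n^{1/5}.$$
So by Lemma \ref{lem:interval}, the subpaths indexed by $I$ have total error $\Oish(n^{4\delta/5}\beta)$.
All edges of $\pi$ outside $q_1,\dots,q_h$ are in $H_0$, so we are done if no $C_i$ meets $S$.

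Otherwise, let $i$ and $j$ be the first and last indices whose clusters meet $S$, and pick $u\in C_i\cap S$ and $v\in C_j\cap S$.
Split $\pi$ at the first node $x$ of $q_i$ and the last node $y$ of $q_j$.
Applying the previous paragraph to $\{1,\dots,i-1\}$ and $\{j+1,\dots,h\}$ shows that the pairs $(s,x)$ and $(y,t)$ have error $\Oish(n^{4\delta/5}\beta)$.
For the middle part, the BFS trees put $x$ within $\Oish(\beta)$ of $u$ and $y$ within $\Oish(\beta)$ of $v$, so
\[
\dist_H(x,y)\le\dist_J(u,v)+\Oish(\beta)\le\dist_G(u,v)+\Oish(\beta)\le\dist_G(x,y)+\Oish(\beta).
\]
Adding the errors of the three parts proves the lemma.
\end{proof}

Lemmas \ref{lem:init}, \ref{lem:comp}, and \ref{lem:error} together prove Lemma \ref{lem:boot}.

\subsection{Unconditional Extensions}\label{sec:uncond}

Conjecture \ref{cjt} was used only in Lemma \ref{lem:init}, to preserve $p\le N^{1/2}\eee^{3/2}$ demand pairs in a graph on $N\le L$ nodes with $O(N\eee)$ edges.
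In the remaining two cases of Theorem \ref{thm:span}, proven bounds do the same job.
\begin{enumerate}
\item If $\eee=O(1)$, we may take $\eee=1$ at the cost of a constant factor in the error.
Theorem \ref{thm:ce} then gives $O(N+N^{1/2}p)=O(N)$ edges.

\item If $\eee=\Omega(n^{2/13})$, we may assume $\eee\ge n^{2/13}$ at the cost of a constant factor in the size.
Clusters are no larger than their graph, so we can run the bootstrapping over graphs with at most $\eee^{13/2}$ nodes only.
For these graphs $\beta\le\eee^{3/2}$, so $N\le L\le\eee^3$ and $p\le\eee^3$.
Theorem \ref{thm:dp} then gives $O(N^{2/3}p^{2/3}+Np^{1/3})=O(N\eee)$ edges.
\end{enumerate}
This completes the proof of Theorem \ref{thm:span}.

We remark that the $O(N+(Np\log N)^{2/3})$ preserver bound of \cite{GP26} makes the same construction unconditional for every $\eee$.
Take $r:=\lceil\beta\log_2n\rceil$, which changes the error only by logarithmic factors.
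Then each small cluster has $p\log_2N\le N^{1/2}\eee^{3/2}$, and its preserver again has $O(N\eee)$ edges.

\end{document}
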